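# Sharp uniform rates for kernel density estimators with general kernels on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the irregularity of an isotropic kernel limits the uniform accuracy of kernel density estimation (KDE) on a closed submanifold of Euclidean space. For every Riemann integrable kernel we bound the error in terms of the mean oscillation of the kernel, with constants free of the ambient dimension. In the theorem of Wu and Wu, this replaces the square of the partition number by its logarithm. For each prescribed mean oscillation we construct a kernel that attains our bound up to a constant factor. This yields a necessary and sufficient condition on the oscillation for the classical rate to be guaranteed. Finally, for bounded Lebesgue integrable kernels we compute the almost sure limit of the $L^\infty$ error. It vanishes exactly when the kernel agrees almost everywhere with a Riemann integrable one.

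## 1. Introduction

We ask which isotropic kernels give a uniformly consistent density estimator on a manifold, and at what rate. Let $M\subset\mathbb R^p$ be a smooth compact $d$-dimensional submanifold without boundary, and let $x_1,\dots,x_n$ be i.i.d. with a bounded density $P$ on $M$. For a kernel $K:[0,\infty)\to\mathbb R$ and a bandwidth $\epsilon=\epsilon_n$, set

$$K_n(x)=\frac1m\sum_{i=1}^nK\Big(\frac{|x_i-x|}{\epsilon}\Big),\qquad m=n\epsilon^d .$$

Asymptotic statements refer to bandwidths with

$$\epsilon_n\to0,\qquad n\epsilon_n^d/\log n\to\infty. \tag{H}$$

There are three main results.

1. Suppose $K$ is Riemann integrable and decays fast enough, and $P$ is $\kappa$-Hölder. Then with high probability
$$\sup_{x\in M}|K_n(x)-P(x)|\le C\Big(\epsilon^\kappa+\sqrt{\frac{\log n}{m}}+\Psi_\omega(m)\Big).\tag{1.1}$$
Here $\Psi_\omega$ is an explicit functional of a bound $\omega$ on the mean oscillation of $K$. See Sections 2.1–2.3.

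2. For every $\omega$ there is an explicit kernel for which the reverse of (1.1) also holds, for a suitable density on each manifold and for all bandwidths satisfying (H). In particular, the classical rate $(\log n/n)^{\kappa/(2\kappa+d)}$ is guaranteed when the mean oscillation at scale $\delta$ is $O\big(1/(\log\frac1\delta\,\log\log\frac1\delta)\big)$, and it can fail when the oscillation is of order $1/\log\frac1\delta$. See Section 2.4.

3. Suppose $K$ is only bounded and measurable, with the same kind of decay, and $P$ is continuous. Then $\|K_n-P\|_{L^\infty}$ converges almost surely to $\max P$ times an explicit constant that measures the failure of Riemann integrability. See Section 3.

Irregular kernels matter in manifold learning because an algorithm may generate a kernel that its user never chose. This motivated the work of Wu and Wu [17], which is our starting point. The earlier results closest to ours are the following.

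1. Devroye and Wagner [4] proved strong uniform consistency in $\mathbb R^d$ for Riemann integrable kernels. Wu and Wu [17] obtained rates on manifolds in terms of a partition number, and Bouzebda and Taachouche [3] treated regression with general kernels. Remark 2.1 of [17] explains why the method does not reach Lebesgue integrable kernels. We show that for such kernels the conclusion itself is false.

2. For kernels of Vapnik–Chervonenkis (VC) type, the stochastic error has order $\sqrt{\log(1/\epsilon)/m}$ [6]. Kim, Shin, Rinaldo and Wasserman [7] proved bounds adapted to the intrinsic dimension for VC and Lipschitz kernels. Bae and Polonik [1] recently gave finite sample bounds on manifolds for the Gaussian kernel. A Riemann integrable kernel need not belong to any of these classes [17, Example 2.3].

3. Our upper bound uses chaining with brackets, a standard method [9] that is known to give slow rates when the entropy integral diverges [2]. The main issue is whether such losses really occur for the finite-dimensional family generated by one kernel. Our construction borrows the use of lacunary frequencies from the theory of Gaussian processes [8], and a second moment argument in the spirit of Salem and Zygmund [11].

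4. Talagrand [15] characterized Riemann measurable functions on compact groups through their translates, and in [16] he identified the asymptotic discrepancy of a fixed class that is not Glivenko–Cantelli. Parrish and Rosenblatt [10] give another characterization of Riemann integrability by translates. Section 3 is a counterpart for shrinking bandwidths on a manifold, and its key lemma adapts Steinhaus's theorem on difference sets.

To our knowledge, the matching lower bound and the limit in Section 3 are new even for KDE in Euclidean space. Sharpness refers to the class of kernels with a given oscillation bound; an individual kernel may do better. We do not treat the chart-dependent kernels of [17, Section 3].

Throughout, $dV$ is the volume measure, $\mu=P\,dV$, $\mu_n$ is the empirical measure, and $P_{\max}=\sup P$. The reach of $M$ is $\tau>0$, and $\epsilon_0=\min\{1,\tau\}/2$. We write $\|\cdot\|_\infty$ for the supremum over $M$ and $\|\cdot\|_{L^\infty}$ for the essential supremum. For $h:[0,\infty)\to\mathbb R$ put
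$$\mathcal I(h)=\int_{\mathbb R^d}h(|v|)\,dv .$$
The positive constants $c,C$ may change from line to line.

## 2. Kernel density estimation with isotropic Riemann integrable kernels

**Assumption 2.1.** The kernel $K$ is a Borel function with the following properties.

(i) $|K(t)|\le B(1+t)^{-\alpha}$ for some $B>0$ and $\alpha>d$.

(ii) $\mathcal I(K)=1$.

(iii) $K$ is Riemann integrable on every interval $[0,a]$.

These are the conditions of [17], with boundedness and decay merged into (i). The kernel may change sign.

### 2.1. Variance analysis

We measure irregularity by an averaged modulus of smoothness, a notion from approximation theory [12].

**Definition 2.1.** For $0<\delta\le1$, let $\operatorname{osc}_\delta K(t)$ be the supremum minus the infimum of $K$ over $\{s\ge0:|s-t|<\delta\}$, and let $\omega_K(\delta)=\mathcal I(\operatorname{osc}_\delta K)$.

A *gauge* is a nondecreasing function $\omega$ on $(0,1]$ with $\sqrt\delta\le\omega(\delta)\le1$ and $\omega(0+)=0$. We say that $K$ *has gauge* $\omega$ if $\omega_K\le B\omega$.

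Under (i), Lebesgue's criterion and dominated convergence show that (iii) is equivalent to $\omega_K(0+)=0$. So, after enlarging $B$, every kernel in Assumption 2.1 has the gauge $\max\{\omega_K(\delta)/B,\sqrt\delta\}$.

Put $\delta_k=e^{-2^k}$ and $w_k=\omega(\delta_k)$ for $k\ge0$. For $m\ge2$ define

$$k_*=\min\{k\ge0:\ mw_k<2^k\},\qquad \Psi_\omega(m)=\sum_{k<k_*}\sqrt{\frac{2^kw_k}{m}} .$$

Note that $k_*\ge1$. We will use two elementary bounds:

$$w_{k_*}<\frac{2^{k_*}}m\le2\Psi_\omega(m),\qquad \Psi_\omega(m)\le 6\Big(\omega(\delta)+\sqrt{\frac{\log(e/\delta)}{m}}\Big)\quad(0<\delta\le1).\tag{2.1}$$

The first follows from $2^{k_*-1}\le mw_{k_*-1}$. For the second, let $j$ be the least index with $\delta_j\le\delta$, so that $2^j\le2\log(e/\delta)$. The terms with $k<j$ sum to at most $3\sqrt{2^j/m}$. The remaining terms, if there are any, sum to at most $4\sqrt{w_j2^{k_*-1}/m}\le4w_j$.

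In particular $\Psi_\omega(m)\to0$ as $m\to\infty$. The smallest gauge $\sqrt\delta$ gives $\Psi_\omega(m)=O(m^{-1/2})$, so the floor $\sqrt\delta$ costs nothing below.

**Theorem 2.1.** *Let $K$ satisfy Assumption 2.1(i) and have gauge $\omega$. Let $\epsilon\le\epsilon_0$, $m\ge2$, $\xi\ge1$, and $\Lambda=\xi+\log(1/\epsilon)$. With probability at least $1-e^{-\xi}$,*

$$\|K_n-\mathbb EK_n\|_\infty\le C\Big(\Psi_\omega(m)+\sqrt{\frac\Lambda m}+\frac\Lambda m+\epsilon^{\alpha-d}\Big).$$

*The constant $C$ depends only on $d,\alpha,B,P_{\max},\tau$ and $\operatorname{Vol}(M)$. The last term can be dropped if $K$ vanishes on $[\tau/(2\epsilon),\infty)$.*

For comparison, recall the partition number $N(\gamma)$ of [17, Definition 2.1]. For a geometric constant $D\ge1$, it is the least number of congruent cubes partitioning $[-D\gamma^{-1/\alpha},D\gamma^{-1/\alpha}]^d$ for which the upper and lower Darboux sums of $K(|v|)$ differ by less than $\gamma^2$.

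**Corollary 2.1.** *Under Assumption 2.1, let $0<\gamma<1$, $\epsilon\le\epsilon_0$, $m\ge 2$, and $\epsilon^{\alpha-d}\le C_0\gamma$. With $C$ depending also on $D$ and $C_0$,*

$$\Pr\big\{\|K_n-\mathbb EK_n\|_\infty>C\gamma^{1-d/\alpha}\big\}\le\frac{eN(\gamma)}{\gamma^2\epsilon}\exp\big\{-n\epsilon^d\gamma^{2-2d/\alpha}\big\}.$$

The corresponding bound in [17, Theorem 2.1] is
$$8(2n)^{2p^2+2p}\exp\big\{-c\,n\epsilon^{d+d^2/\alpha}\gamma^{2-d/\alpha}/N(\gamma)^2\big\}.$$
Thus $N(\gamma)$ leaves the exponent, and both the ambient dimension and the extra power of $\epsilon$ disappear. For example, if $N(\gamma)$ grows like $\exp(\gamma^{-a})$, the guaranteed rate improves from logarithmic to polynomial. Both results are proved in Appendix A.

### 2.2. Bias analysis

**Assumption 2.2.** For some $0<\kappa\le1$ and $C_P>0$, we have $|P(x)-P(y)|\le C_P\,d_M(x,y)^\kappa$, where $d_M$ is the geodesic distance.

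Let $b(\epsilon)=\epsilon^{\min\{\kappa,\alpha-d\}}$ if $\alpha\ne d+\kappa$, and let $b(\epsilon)=\epsilon^\kappa\log(e/\epsilon)$ if $\alpha=d+\kappa$.

**Theorem 2.2.** *Let $K$ be Borel and satisfy Assumption 2.1(i). If $P$ is continuous, then $\|\mathbb EK_n-\mathcal I(K)P\|_\infty\to0$ as $\epsilon\to0$. Under Assumption 2.2, this norm is at most $Cb(\epsilon)$ for $\epsilon\le\epsilon_0$.*

This is the order familiar from smooth kernels. For compactly supported $K$ it is $\epsilon^\kappa$, whereas [17, Theorem 2.2] gives $\epsilon^{\kappa/2}$.

### 2.3. Combining the two estimates

**Theorem 2.3.** *Suppose that Assumptions 2.1 and 2.2 hold and that $K$ has gauge $\omega$. If $n\ge8$, $\epsilon\le\epsilon_0$ and $m\ge\log n$, then with probability at least $1-n^{-2}$,*

$$\|K_n-P\|_\infty\le C\Big(b(\epsilon)+\sqrt{\frac{\log n}{m}}+\Psi_\omega(m)\Big).$$

*The constant depends only on $\kappa$, $C_P$ and the parameters listed in Theorem 2.1. Under (H), the bound holds almost surely for all large $n$.*

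Theorems 2.2 and 2.3 are proved in Appendix B.

### 2.4. Sharpness of the rate

Given a gauge $\omega$, let $\tilde w_k$ be the largest of $1,\frac12,\frac14,\dots$ that does not exceed $w_k$. Set
$$E_k=[1-\tilde w_k/2,\ 1-\tilde w_{k+1}/2),\qquad \lambda_k=\exp(2^{k-1}),$$
and define

$$G(t)=2\chi_{[0,1)}(t)+\sum_{k\ge0}\chi_{E_k}(t)\cos(\lambda_kt^2),\qquad K=G/\mathcal I(G).\tag{2.2}$$

The intervals $E_k$ are disjoint, and some may be empty. Hence $1\le G\le3$ on $[0,1)$.

**Theorem 2.4.** *The kernel (2.2) satisfies Assumption 2.1 and has gauge $\omega$, with $\alpha=d+2$ and $B$ depending only on $d$. For every $M$ and all bandwidths satisfying (H), the following hold with probability tending to one. The constants depend only on $M$, $P$ and $\kappa$.*

1. *If $P$ satisfies Assumption 2.2, then*
$$\|K_n-P\|_\infty\ge c\,\Psi_\omega(m)-C\sqrt{\log n/m}.$$

2. *If $P(y)$ is proportional to $1+|y-x_*|^\kappa$ for some $x_*\in M$, then*
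$$c\,r_n\le\|K_n-P\|_\infty\le C\,r_n,\qquad r_n=\epsilon^\kappa+\sqrt{\frac{\log n}m}+\Psi_\omega(m).$$

So when $\alpha>d+\kappa$, none of the three terms in Theorem 2.3 can be improved, for any gauge.

**Corollary 2.2.** *Let $\rho_n=(\log n/n)^{\kappa/(2\kappa+d)}$, and consider the condition*

$$\sum_{k\le J}\sqrt{2^k\,\omega(e^{-2^k})}=O(\sqrt J)\qquad(J\to\infty).\tag{2.3}$$

1. *If (2.3) holds, then in Theorem 2.3 with $\alpha>d+\kappa$ and $\epsilon_n=\rho_n^{1/\kappa}$, the error is almost surely $O(\rho_n)$.*

2. *If (2.3) fails, then for the kernel and density of Theorem 2.4(2), no bandwidth sequence satisfying (H) makes the error $O(\rho_n)$ in probability.*

Both results are proved in Appendix C. Condition (2.3) covers compactly supported kernels that have bounded variation or are Hölder continuous. It also covers the much rougher gauge $\omega(\delta)\asymp1/(\log\frac1\delta\,\log\log\frac1\delta)$.

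**Example 2.1.** If $\omega(\delta)\asymp(\log(e/\delta))^{-\beta}$, then $w_k\asymp2^{-\beta k}$ and $2^{k_*}\asymp m^{1/(1+\beta)}$. Minimizing $r_n$ over the bandwidth gives the exact worst-case orders below.

| Range of $\beta$ | $\Psi_\omega(m)$ | Best uniform rate |
|---|---|---|
| $\beta>1$ | $m^{-1/2}$ | $(\log n/n)^{\kappa/(2\kappa+d)}$ |
| $\beta=1$ | $m^{-1/2}\log m$ | $(\log^2n/n)^{\kappa/(2\kappa+d)}$ |
| $0<\beta<1$ | $m^{-\beta/(1+\beta)}$ | $n^{-\kappa\beta/(\kappa(1+\beta)+d\beta)}$ |

## 3. Kernel density estimation with Lebesgue integrable kernels

We now drop Assumption 2.1(iii). Define the essential envelopes

$$K^+(t)=\lim_{\delta\downarrow0}\ \operatorname*{ess\,sup}_{s\ge0,\ |s-t|<\delta}K(s),\qquad K^-=-(-K)^+ .$$

The function $K^+$ is upper semicontinuous, $K^-$ is lower semicontinuous, and both satisfy Assumption 2.1(i). Moreover $K^-\le K\le K^+$ almost everywhere. Put
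$$\Delta^+=\mathcal I(K^+-K),\qquad \Delta^-=\mathcal I(K-K^-).$$

**Theorem 3.1.** *Let $K$ be Borel and satisfy Assumption 2.1(i) and (ii). Let $P$ be continuous, and assume (H). Then almost surely*

$$\operatorname*{ess\,sup}_M\,(K_n-P)\to P_{\max}\Delta^+,\qquad \operatorname*{ess\,sup}_M\,(P-K_n)\to P_{\max}\Delta^- .$$

*Consequently $\|K_n-P\|_{L^\infty}\to P_{\max}\max\{\Delta^+,\Delta^-\}$ almost surely.*

The proof is in Appendix D.

**Corollary 3.1.** *In the setting of Theorem 3.1, $\|K_n-P\|_{L^\infty}\to0$ if and only if $K$ agrees almost everywhere with a function that is Riemann integrable on every $[0,a]$.*

*Proof.* If $K$ agrees almost everywhere with such a function, then $K^+=K^-$ at its continuity points, so $\Delta^\pm=0$. Conversely, if $\Delta^\pm=0$, then $K^+=K^-=K$ almost everywhere. By semicontinuity, $K^+$ is continuous wherever $K^+=K^-$, so it is Riemann integrable. ∎

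Since $\|\cdot\|_\infty\ge\|\cdot\|_{L^\infty}$, the same condition is necessary for uniform convergence.

**Example 3.1.** Let $K$ be the normalized indicator of a compact nowhere dense subset of $[0,1]$ with positive measure. Then $K^-=0$, $\Delta^-=1$ and $\Delta^+=0$. The estimator is consistent in $L^1$ by [17, Theorem 4.2]. Yet its $L^\infty$ error tends to $P_{\max}$, which is the error of the zero estimator.

## Appendix A. Proof of Theorem 2.1 and Corollary 2.1

### A.1. Radial integration on the manifold

By [5, Theorem 4.18], for all $x,y\in M$ the component of $x-y$ normal to $T_yM$ has length at most $|x-y|^2/(2\tau)$. Letting $x\to y$ shows that the second fundamental form is bounded by $1/\tau$. The next lemma is a version of the monotonicity formula [13].

**Lemma A.1.** *Fix $x\in M$ and put $\rho(y)=|y-x|$. On $\{0<\rho\le\tau\}$ we have $|\nabla\rho|\ge1/2$ and $d_M(x,y)\le2\rho(y)$. For bounded Borel $h$ vanishing outside $[0,\tau]$,*

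$$\int_Mh(\rho)\,dV=\mathcal I(hJ_x),$$

*where $C_d^{-1}\le J_x(r)\le C_d$ and $|J_x(r)-1|\le C_dr^2/\tau^2$.*

*Proof.* The gradient $\nabla\rho$ is the tangential part of $(y-x)/\rho$, so
$$1-\rho^2/(4\tau^2)\le|\nabla\rho|^2\le1 .$$
Following the vector field $-\nabla\rho/|\nabla\rho|^2$ joins $y$ to $x$ by a path of length at most $2\rho(y)$.

Let $W(r)=\operatorname{Vol}\{\rho\le r\}$. The coarea formula gives $W'(r)=\int_{\rho=r}|\nabla\rho|^{-1}$. We have $\Delta_M(\rho^2/2)=d+\langle H,y-x\rangle$, where the mean curvature vector $H$ is normal and $|H|\le d/\tau$. Hence $|\langle H,y-x\rangle|\le d\rho^2/(2\tau^2)$. Integrating over $\{\rho\le r\}$ and using the divergence theorem,

$$rW'(r)\Big(1-\frac{\theta_1r^2}{4\tau^2}\Big)=d\,W(r)\Big(1+\frac{\theta_2r^2}{2\tau^2}\Big),\qquad \theta_1\in[0,1],\quad|\theta_2|\le1 .$$

Thus $q(r)=rW'(r)/(d\,W(r))$ lies in $[1/2,2]$ and satisfies $|q-1|\le r^2/\tau^2$.

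Let $v_d$ be the volume of the unit ball in $\mathbb R^d$. The function $\log(W/(v_dr^d))$ tends to $0$ as $r\to0$ and has derivative $d(q-1)/r$. Its absolute value is therefore at most $dr^2/(2\tau^2)$. Take $J_x=W'/(dv_dr^{d-1})=qW/(v_dr^d)$. ∎

By comparing volumes, a maximal $r$-separated subset of $M$ has $\asymp\operatorname{Vol}(M)r^{-d}$ points for $r\le\tau$.

### A.2. Proof of Theorem 2.1

**Removing the tail.** Let $\eta=B(2\epsilon/\tau)^\alpha$ and

$$K^\circ=\operatorname{sgn}(K)\max\{|K|-\eta,0\}.\tag{A.1}$$

Then $K^\circ$ vanishes on $[\tau/(2\epsilon),\infty)$, and $|K-K^\circ|\le\eta$. Since $K^\circ$ is a $1$-Lipschitz function of $K$, we also have $\operatorname{osc}_\delta K^\circ\le\operatorname{osc}_\delta K$. Replacing $K$ by $K^\circ$ changes $K_n-\mathbb EK_n$ by at most $2\eta\epsilon^{-d}=C\epsilon^{\alpha-d}$. If $K$ already vanishes on $[\tau/(2\epsilon),\infty)$, take $\eta=0$.

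Put
$$f_x(y)=K^\circ(|y-x|/\epsilon),\qquad g_{k,x}(y)=\operatorname{osc}_{\delta_k}K^\circ(|y-x|/\epsilon).$$
These functions are bounded by $2B$ and vanish for $|y-x|\ge\tau$. Lemma A.1 gives

$$\mu(f_x^2)\le C\epsilon^d,\qquad \mu(g_{k,x})+\mu(g_{k,x}^2)\le C\epsilon^dw_k .\tag{A.2}$$

**Choice of nets.** Let $k_0$ be the least integer with $2^{k_0}\ge\Lambda$, and let $k_1=\max\{k_0,k_*\}$. By (2.1),

$$w_{k_1}\le 2^{k_1}/m\le2\Psi_\omega(m)+2\Lambda/m .\tag{A.3}$$

For $k_0\le k\le k_1$, take a maximal $\epsilon\delta_k$-separated set $\mathcal N_k\subset M$. For each $x$ choose $\pi_kx\in\mathcal N_k$ with $|x-\pi_kx|<\epsilon\delta_k$. Since $2^k\ge\log(1/\epsilon)$, we have $\log|\mathcal N_k|\le C2^k$. The triangle inequality gives

$$|f_{\pi_{k+1}x}-f_{\pi_kx}|\le g_{k,x},\qquad |f_x-f_{\pi_{k_1}x}|\le g_{k_1,\pi_{k_1}x}.\tag{A.4}$$

**Chaining.** Suppose $|f|\le2B$ and $\mu(f^2)\le\epsilon^dv$. Bernstein's inequality gives, with probability at least $1-2e^{-u}$,

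$$\epsilon^{-d}|(\mu_n-\mu)f|\le\sqrt{2vu/m}+4Bu/m .$$

We apply this to three families:

- at level $k_0$, the functions $f_z$ with $z\in\mathcal N_{k_0}$, where $v=C$;
- at each level $k_0\le k<k_1$, the differences $f_{\pi_{k+1}x}-f_{\pi_kx}$, where $v=Cw_k$;
- at level $k_1$, the functions $g_{k_1,z}$ with $z\in\mathcal N_{k_1}$, where $v=Cw_{k_1}$.

Level $k$ involves at most $e^{C_12^k}$ functions. Take $u=(C_1+3)2^k$ at that level. The total failure probability is at most $\sum_{k\ge k_0}2e^{-3\cdot2^k}\le e^{-\xi}$.

By (A.4), with $g=g_{k_1,\pi_{k_1}x}$,
$$|(\mu_n-\mu)(f_x-f_{\pi_{k_1}x})|\le|(\mu_n-\mu)g|+2\mu(g).$$
Summing along the chain and using (A.2), we obtain, simultaneously for all $x$,

$$\epsilon^{-d}|(\mu_n-\mu)f_x|\le C\Big(\sqrt{\frac{2^{k_0}}m}+\sum_{k_0\le k<k_1}\sqrt{\frac{2^kw_k}m}+\frac{2^{k_1}}m+w_{k_1}\Big).$$

The middle sum is either empty or a part of $\Psi_\omega(m)$. Now use $2^{k_0}\le2\Lambda$ and (A.3). ∎

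### A.3. Proof of Corollary 2.1

Put $\delta=\gamma^2/N(\gamma)$ and $\gamma'=\gamma^{1-d/\alpha}$. Note that $\operatorname{osc}_\delta K(|v|)$ is the oscillation of $K(|\cdot|)$ on the open ball of radius $\delta$ about $v$. We split the integral $\omega_K(\delta)$ into three parts.

- Points of the large cube at distance at least $\delta$ from all faces of the partition contribute at most $\gamma^2$.
- The other points of the large cube occupy a fraction at most $2d\gamma^2$ of its volume, so they contribute at most $C\gamma^{2-d/\alpha}$.
- The exterior contributes at most $C\gamma'$, by Assumption 2.1(i).

Hence the gauge $\omega=\max\{\omega_K/B,\sqrt{\cdot}\,\}$ satisfies $\omega(\delta)\le C\gamma'$.

Set $\xi=m\gamma'^2-\log(N(\gamma)/(\gamma^2\epsilon))$. If $\xi<1$, the claimed probability bound exceeds one. Otherwise both $\Lambda$ and $\log(e/\delta)$ are at most $m\gamma'^2$, and Theorem 2.1 together with (2.1) gives the claim. ∎

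## Appendix B. Proof of Theorems 2.2 and 2.3

Two tail terms are $O(\epsilon^{\alpha-d})$: the contribution of $\{|y-x|>\tau\}$ to $\mathbb EK_n(x)$, and the contribution of $\{|v|>\tau/\epsilon\}$ to $\mathcal I(K)$.

Let $\varpi(r)=\sup\{|P(x)-P(y)|:|x-y|\le r\}$. Lemma A.1 gives

$$|\mathbb EK_n(x)-\mathcal I(K)P(x)|\le C\int_0^{\tau/\epsilon}\big(\varpi(\epsilon t)+(\epsilon t)^2\big)(1+t)^{d-1-\alpha}\,dt+C\epsilon^{\alpha-d}.$$

If $P$ is continuous, the right side tends to zero by dominated convergence. Under Assumption 2.2, Lemma A.1 shows that $\varpi(r)+r^2\le Cr^\kappa$ for $r\le\tau$. The integral is then at most
$$C\epsilon^\kappa\int_0^{\tau/\epsilon}(1+t)^{d+\kappa-1-\alpha}\,dt\le Cb(\epsilon).$$
This proves Theorem 2.2.

For Theorem 2.3, add this bound to Theorem 2.1 with $\xi=2\log n$. Here $\log(1/\epsilon)\le\log n\le m$ and $\epsilon^{\alpha-d}\le b(\epsilon)$. The almost sure statement follows from the Borel–Cantelli lemma. ∎

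## Appendix C. Proof of Theorem 2.4 and Corollary 2.2

### C.1. The gauge of the kernel

The endpoints of all the $E_k$ lie in $\mathcal D=\{1\}\cup\{1-2^{-j}:j\ge1\}$. The $\delta$-neighborhood of $\mathcal D$ has length at most $C\delta\log(e/\delta)$.

Let $\delta_{k+1}<\delta\le\delta_k$. If $t$ is not within $\delta$ of $\mathcal D\cup[1-\tilde w_{k+1}/2,1]$, then $\operatorname{osc}_\delta G(t)\le4\lambda_k\delta\le4\sqrt\delta$. Therefore
$$\omega_G(\delta)\le C(\tilde w_{k+1}+\sqrt\delta)\le C\omega(\delta).$$
For $\delta>\delta_0$ this bound is trivial. Since $v_d\le\mathcal I(G)\le3v_d$, the first assertion of Theorem 2.4 follows.

### C.2. Two lemmas

**Lemma C.1.** *Let $Y_1,\dots,Y_N$ be i.i.d. centered random vectors in $[-1,1]^R$. Suppose that*
$$\sigma^2\le\mathbb EY_1(l)^2\le L\sigma^2,\qquad \mathbb EY_1(l)Y_1(l')\le\zeta\quad(l\ne l'),$$
*where $0\le\zeta\le1/N$. If $0<u\le\min\{N\sigma^2,(\log R)/(2L)\}$, then*

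$$\Pr\Big\{\max_l\sum_iY_i(l)<\tfrac12\sigma\sqrt{Nu}\Big\}\le4R^{-1/2}+8N\zeta+16L/u .$$

*Proof.* Put $a=\sqrt{u/(N\sigma^2)}\le1$ and $W_l=\prod_i(1+aY_i(l))\ge0$. Then
$$\mathbb EW_l=1,\qquad \mathbb EW_l^2\le e^{Lu}\le R^{1/2},\qquad \mathbb EW_lW_{l'}\le e^{N\zeta}\le1+2N\zeta\quad(l\ne l').$$
By Chebyshev's inequality, the average of the $W_l$ is below $1/2$ with probability at most $4R^{-1/2}+8N\zeta$.

Let $F_l$ be the event $\sum_iY_i(l)<\frac12\sigma\sqrt{Nu}$. Under the probability measure $W_l\,d\Pr$, the variables $Y_i(l)$ remain i.i.d. Their sum has mean at least $Na\sigma^2=\sigma\sqrt{Nu}$ and variance at most $2LN\sigma^2$. Hence $\mathbb E(W_l\chi_{F_l})\le8L/u$.

By Markov's inequality, the average of the $W_l\chi_{F_l}$ is at least $1/2$ with probability at most $16L/u$. If every $F_l$ occurs, the two averages coincide, so one of the two exceptional events occurs. ∎

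Now let $P$ satisfy Assumption 2.2, and fix $x_0$ with $P(x_0)>0$. After a rigid motion, $x_0=0$ and $M$ is locally the graph of a smooth map $g$ with $g(0)=0$ and $Dg(0)=0$. For small $\epsilon$ define

$$z(v)=(\epsilon v,g(\epsilon v))\quad(|v|\le2),\qquad y(s)=z(se_1),\qquad T_s(x)=|x-y(s)|^2/\epsilon^2 .$$

Let $A_k=\{x\in M:|x-x_0|/\epsilon\in E_k\}$. If $E_k\ne\emptyset$, its length is between $\tilde w_k/4$ and $\tilde w_k/2$. In that case Lemma A.1 gives $\mu(A_k)\asymp\epsilon^d\tilde w_k$.

**Lemma C.2.** *Let $\epsilon$ be small, let $E_k\ne\emptyset$, and let $Z$ have law $\mu(\cdot\mid A_k)$. Let $\lambda\ge1$, $|s|,|s'|\le1$ and $|s-s'|\ge\lambda^{-7/8}$. For each $\Phi\in\{T_s,\ 2T_s,\ T_s+T_{s'},\ T_s-T_{s'}\}$,*

$$|\mathbb Ee^{\mathrm i\lambda\Phi(Z)}|\le C\lambda^{-\kappa/16}/\tilde w_k .$$

*Proof.* The map $g_\epsilon(v)=g(\epsilon v)/\epsilon$ has $C^2$ norm $O(\epsilon)$ on $\{|v|\le2\}$. In the coordinate $v$,

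$$T_s=|v-se_1|^2+|g_\epsilon(v)-g_\epsilon(se_1)|^2 .$$

Thus $\partial_1^2\Phi\ge1$ for the first three phases. Up to an additive constant, the fourth phase is
$$-2(s-s')v_1-2\langle g_\epsilon(v),\,g_\epsilon(se_1)-g_\epsilon(s'e_1)\rangle .$$
It therefore satisfies $|\partial_1\Phi|\ge|s-s'|\ge|\partial_1^2\Phi|$.

Van der Corput's lemma [14, Chapter VIII] states that $|\int e^{\mathrm i\lambda\phi}|\le C\lambda^{-1/2}$ on any interval where $\phi''\ge1$. Apply it to the first three phases, and integrate by parts for the fourth. On every segment parallel to $e_1$ we get

$$\Big|\int e^{\mathrm i\lambda\Phi}\,dv_1\Big|\le C\lambda^{-1/8}.$$

In these coordinates $\mu=\epsilon^dq(v)\,dv$, where $q$ is bounded and $\kappa$-Hölder uniformly in $\epsilon$. Since $T_0$ is convex in $v_1$, each line parallel to $e_1$ meets $z^{-1}(A_k)$ in at most two segments. Cut these into $O(\lambda^{1/16})$ pieces of length at most $\lambda^{-1/16}$, and replace $q$ by one of its values on each piece. The integral of $qe^{\mathrm i\lambda\Phi}$ over the segments is then at most $C(\lambda^{-1/16}+\lambda^{-\kappa/16})$ in absolute value. Integrate over the remaining coordinates and divide by $\mu(A_k)/\epsilon^d$. ∎

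### C.3. Proof of Theorem 2.4(1)

Throughout, $n$ is large. We move the evaluation point at successively finer scales, gaining a contribution from one annulus $A_k$ at each step.

**Sorting the levels.** Call $k$ a *level* if $E_k\ne\emptyset$. From one level to the next, $\tilde w_k$ at least halves. Put
$$\psi_k=\min\{\tilde w_k,\sqrt{2^k\tilde w_k/m}\}.$$

The indices $j$ with a common value of $\tilde w_j$ form a finite block whose last element is a level $k$. Those that occur in $\Psi_\omega(m)$ satisfy $2^j\le\min\{2^k,2m\tilde w_k\}$ and $w_j\le2\tilde w_k$. Together they contribute at most $C\psi_k$.

We divide the levels into three types:

- *sparse*, if $m\tilde w_k<\log n$;
- *low*, if not sparse and $\lambda_k<n^{80/\kappa}$;
- *active*, otherwise.

Summing geometric series, the $\psi_k$ over sparse levels total at most $2\log n/m$, and over low levels at most $C\sqrt{\log n/m}$. Hence

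$$\Psi_\omega(m)\le C\sum_{k\text{ active}}\psi_k+C\sqrt{\log n/m}.\tag{C.1}$$

Active levels have $\tilde w_k\ge1/n$, so there are $O(\log n)$ of them. They also satisfy

$$\sum_{k\text{ active}}\Big(\frac1{m\tilde w_k}+2^{-k}\Big)\le\frac C{\log n}.\tag{C.2}$$

Let $U_k=\{i:x_i\in A_k\}$ and $N_k=|U_k|$. The following hold with probability tending to one.

(a) No $|x_i-x_0|/\epsilon$ lies within $n^{-2}$ of $\mathcal D$. This follows from Lemma A.1 and a union bound.

(b) $N_k\ge cm\tilde w_k$ for all active $k$. This follows from Chebyshev's inequality and (C.2).

(c) $\sum_{k\text{ sparse}}N_k\le\sqrt{m\log n}$. This follows from Markov's inequality and (H), since the mean is $O(\log n)$.

**Choosing the evaluation points.** Condition on the sets $U_k$, assuming (b). The sample points remain independent, and those indexed by $U_k$ have law $\mu(\cdot\mid A_k)$. Define

$$S_k(s)=\sum_{i\in U_k}\cos(\lambda_kT_s(x_i)).$$

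Start from $s=0$ and visit the active levels in increasing order. At level $k$, consider the candidates
$$s_l=s+l\lambda_k^{-7/8},\qquad 1\le l\le R=\lfloor\lambda_k^{1/8}\rfloor,$$
and replace $s$ by the first candidate that maximizes $S_k$. The moves made from level $k$ onward total at most $2\lambda_k^{-3/4}$.

The candidates at level $k$ depend only on points of earlier active levels, so they are independent of $(x_i)_{i\in U_k}$. Condition on those earlier points as well. We have $\lambda_k^{-\kappa/16}/\tilde w_k\le n^{-4}$. By Lemma C.2 and the product formula for cosines, the variables $\cos(\lambda_kT_{s_l}(x_i))$ have means $O(n^{-4})$, second moments $\frac12+O(n^{-4})$, and mixed moments $O(n^{-4})$.

Center these variables, divide by $2$, and apply Lemma C.1 with

$$N=N_k,\quad\sigma^2=\tfrac1{10},\quad L=2,\quad\zeta=Cn^{-4},\quad u=c\min\{m\tilde w_k,2^k\}.$$

For small $c$, this choice of $u$ is admissible by (b) and because $\log R\ge2^k/32$. We conclude that the new value of $s$ satisfies

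$$S_k(s)\ge cm\psi_k-1,\tag{C.3}$$

except with probability $C(n^{-3}+1/(m\tilde w_k)+2^{-k})$. By (C.2), with probability tending to one, (C.3) holds at every active step.

Let $s^+$ be the final value of $s$. Running the same procedure with minimization produces $s^-$, with (C.3) for $-S_k$. Both satisfy $|s^\pm|\le2n^{-60/\kappa}$.

**Later moves preserve earlier gains.** The function $S_k$ is $CN_k\lambda_k$-Lipschitz. If $k'>k$ is active, then $\lambda_k\le\lambda_{k'}^{1/2}$. So all moves from level $k'$ onward change $S_k$ by at most
$$CN_k\lambda_{k'}^{-1/4}\le CN_k/n .$$
These errors sum to $O(1)$ over $k$. Every low level precedes every active level, so the low levels contribute $O(1)$ to $\sum_k(S_k(s^+)-S_k(s^-))$. Using (C.3) for the active levels and (c) for the sparse ones,

$$\sum_k\big(S_k(s^+)-S_k(s^-)\big)\ge cm\sum_{k\text{ active}}\psi_k-C\sqrt{m\log n}.$$

Moving from $x_0$ to $y(s^\pm)$ changes each rescaled distance by less than $n^{-2}$. By (a), none of these distances crosses $\mathcal D$. Therefore

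$$m\,\mathcal I(G)\,K_n(y(s^\pm))=2\,\#\{i:|x_i-x_0|<\epsilon\}+\sum_kS_k(s^\pm).$$

Together with (C.1), this gives

$$K_n(y(s^+))-K_n(y(s^-))\ge c\Psi_\omega(m)-C\sqrt{\log n/m}.$$

On the other hand, Assumption 2.2 gives $|P(y(s^+))-P(y(s^-))|\le1/n$. So the error at one of the two points has the claimed size. ∎

### C.4. Proof of Theorem 2.4(2)

The upper bound is Theorem 2.3. For the lower bound, Lemma A.1 gives

$$\mathbb EK_n(x_*)=P(x_*)\int K(|v|)\big(1+\epsilon^\kappa|v|^\kappa\big)J_{x_*}(\epsilon|v|)\,dv\ge P(x_*)+c\epsilon^\kappa .$$

Also $\operatorname{Var}K_n(x_*)\le C/m$. Thus, with probability tending to one,

$$\|K_n-P\|_\infty\ge c\epsilon^\kappa-\sqrt{\log n/m}.\tag{C.4}$$

We claim that, with probability tending to one,

$$\|K_n-P\|_\infty\ge c\sqrt{\log n/m}.\tag{C.5}$$

If $\epsilon\ge n^{-1/(4\kappa+2d)}$, then $m\epsilon^{2\kappa}\ge\sqrt n$, and (C.5) follows from (C.4).

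Otherwise, take a maximal $2\epsilon$-separated set. On at least half of its points the bias has a common sign: there are $\theta\in\{-1,1\}$ and $R\ge c\epsilon^{-d}$ points $z_l$ with $\theta(\mathbb EK_n(z_l)-P(z_l))\ge0$. Put
$$f_l=G(|\cdot-z_l|/\epsilon),\qquad Y_i(l)=\theta\big(f_l(x_i)-\mu(f_l)\big)/3 .$$
The $f_l$ are nonnegative and $f_lf_{l'}=0$ for $l\neq l'$, so the covariances are nonpositive. The variances are $\asymp\epsilon^d$, and $\log R\ge c\log n$. Lemma C.1 with $N=n$, $\zeta=0$ and $u=c\log n$ gives (C.5).

Finally, (C.5) absorbs the negative terms in (C.4) and in part (1). Hence $\|K_n-P\|_\infty\ge cr_n$. ∎

### C.5. Proof of Corollary 2.2

Since $2^{k_*-1}\le m$, condition (2.3) implies $\Psi_\omega(m)\le C\sqrt{\log m/m}$. Part (1) now follows from Theorem 2.3.

For part (2), suppose the error is $O(\rho_n)$ in probability. Theorem 2.4 gives $r_n=O(\rho_n)$. The first two terms of $r_n$ force $\epsilon_n\asymp\rho_n^{1/\kappa}$, so $\log m\asymp\log n$. The third term then gives, for all large $n$,

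$$\sum_{k<k_*}\sqrt{2^kw_k}\le C\sqrt{\log n}.$$

Given $J$, let $J'\le J$ be the largest index with $w_{J'}\ge8^{-J'}$. The terms of (2.3) beyond $J'$ sum to at most $2$, and the whole sum is at most $2$ if no such index exists.

Take $n=\lceil e^{C'(J'+1)}\rceil$, with the constant $C'$ so large that $m\ge16^{J'}$. Then $mw_{J'}\ge2^{J'}$, so $k_*>J'$. The terms up to $J'$ therefore sum to at most $C\sqrt{J'+1}$. Thus (2.3) holds. ∎

## Appendix D. Proof of Theorem 3.1

We prove the following without assuming $\mathcal I(K)=1$: almost surely,

$$\operatorname*{ess\,sup}_M\big(K_n-\mathcal I(K)P\big)\to P_{\max}\,\mathcal I(K^+-K).\tag{D.1}$$

Applying (D.1) to $K$ and to $-K$ gives the theorem.

### D.1. The upper bound

For $j\ge2B$, let $H_j(t)=\sup_{s\ge0}(K^+(s)-j|s-t|)$. This function is Lipschitz. The supremum can be restricted to $|s-t|\le1$, so $|H_j(t)|\le2^\alpha B(1+t)^{-\alpha}$. By upper semicontinuity, $H_j\downarrow K^+$. Theorems 2.1 and 2.2 show that the estimator $(H_j)_n$ built from $H_j$ converges uniformly to $\mathcal I(H_j)P$, almost surely.

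Now $K\le H_j$ almost everywhere. By Lemma A.1, for almost every $x$ we have $K(|x-x_i|/\epsilon)\le H_j(|x-x_i|/\epsilon)$ for all $i$ with $|x-x_i|\le\tau$. The other sample points contribute $O(\epsilon^{\alpha-d})$ to either estimator.

Hence $K_n\le(H_j)_n+C\epsilon^{\alpha-d}$ almost everywhere, and the upper limit in (D.1) is at most $P_{\max}\mathcal I(H_j-K)$. Let $j\to\infty$.

### D.2. A lemma of Steinhaus type

**Lemma D.1.** *Let $F:[0,\infty)\to\mathbb R$ be bounded and Borel, and vanish on $[\tau/2,\infty)$. Let $y$ be a density point of a Borel set $S\subset M$. Then for almost every $z\in M$,*

$$\operatorname*{ess\,sup}_{x\in S}F(|x-z|)\ge F^+(|y-z|).$$

*Proof.* If $|y-z|>\tau/2$, the right side is zero and $F(|x-z|)=0$ for $x$ near $y$. So the inequality holds for such $z$.

If the lemma fails, there are therefore a rational number $t$ and a set $Z\subset\{0<|z-y|\le\tau/2\}$ of positive volume such that

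$$\operatorname*{ess\,sup}_{x\in S}F(|x-z|)\le t<F^+(|y-z|)\qquad(z\in Z).\tag{D.2}$$

Take a density point $z_0\in Z$ of $Z$, and put $r_0=|y-z_0|$. Choose coordinates $u$ centered at $y$ and $v$ centered at $z_0$, and write $D(u,v)=|x-z|$. By Lemma A.1, both partial gradients of $D$ are nonzero at the origin. After linear changes of coordinates, $\partial_{u_1}D\ge a$ and $\partial_{v_1}D\ge a$ near the origin, for some $a>0$.

For small $h$, let $Q=[-h,h]^d$ and

$$A=\{r:|r-r_0|<ah/2,\ F(r)>t\},\qquad \Gamma=\{(u,v)\in Q\times Q:D(u,v)\in A\}.$$

Write $|\cdot|$ for Lebesgue measure. Since $F^+(r_0)>t$, we have $|A|>0$.

Suppose all coordinates other than $v_1$ are at most a sufficiently small fixed multiple of $h$ in absolute value. Then $v_1\mapsto D$ maps $[-h,h]$, with bounded derivative, onto an interval containing $A$. Hence
$$|\Gamma|\ge c|A|h^{2d-1}.$$

On the other hand, every section of $\Gamma$ with $u$ fixed, or with $v$ fixed, has measure at most $(2h)^{d-1}|A|/a$. The density assumptions give $|Q\setminus S|+|Q\setminus Z|=o(h^d)$. Hence
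$$|\Gamma\setminus(S\times Z)|\le |A|\cdot o(h^{2d-1}).$$

For small $h$, it follows that $F(|x-z|)>t$ on a subset of $S\times Z$ of positive measure. By Fubini's theorem, this contradicts (D.2). ∎

### D.3. The lower bound

Fix $n$, and let $F(r)=K^\circ(r/\epsilon)$ with $K^\circ$ as in (A.1). Choose $x_0$ with $P(x_0)=P_{\max}$, and let $S_0=\{x\in M:|x-x_0|<\epsilon\}$. For Borel sets $S\subset S_0$ of positive volume, and for $0<\theta\le1$, define

$$\Xi_k(S)=\operatorname*{ess\,sup}_{x\in S}\sum_{i\le k}F(|x-x_i|),\qquad \varphi=\sup_{y\in S_0}\mathbb E\exp\{-\theta F^+(|y-x_1|)\}.$$

The variables $\Xi_k(S)$ are measurable by Tonelli's theorem. We claim that

$$\mathbb Ee^{-\theta\Xi_k(S)}\le\varphi^k\qquad\text{for every such }S.\tag{D.3}$$

This is clear for $k=0$. Assume it for $k-1$, fix $S$, and choose a density point $y\in S$ of $S$. By Lemma D.1, for almost every $z$ and every $t<F^+(|y-z|)$, the set
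$$S'=\{x\in S:F(|x-z|)>t\}$$
has positive volume. On the event $x_k=z$ we have $\Xi_k(S)\ge t+\Xi_{k-1}(S')$. The set $S'$ does not depend on $x_1,\dots,x_{k-1}$, so

$$\mathbb E\big[e^{-\theta\Xi_k(S)}\mid x_k=z\big]\le e^{-\theta t}\varphi^{k-1}.$$

Letting $t\uparrow F^+(|y-z|)$ and integrating over $z$ proves (D.3).

Next, $|F^+(r)-K^+(r/\epsilon)|\le\eta=O(\epsilon^\alpha)$. Theorem 2.2 applied to $K^+$, together with Lemma A.1, gives, uniformly in $y\in S_0$,

$$\mathbb EF^+(|y-x_1|)=\epsilon^d\big(P_{\max}\mathcal I(K^+)+o(1)\big),\qquad \mathbb E\big[F^+(|y-x_1|)^2\big]\le C\epsilon^d .$$

Expanding the exponential,
$$\log\varphi\le\epsilon^d\big(-\theta P_{\max}\mathcal I(K^+)+o(1)+C\theta^2\big).$$
For $\gamma>0$, Markov's inequality and (D.3) now give

$$\Pr\big\{\Xi_n(S_0)\le m(P_{\max}\mathcal I(K^+)-\gamma)\big\}\le\exp\big\{m(-\theta\gamma+C\theta^2+o(1))\big\}.$$

Choose $\theta$ small in terms of $\gamma$. By (H), these probabilities are summable in $n$. Thus $\liminf\Xi_n(S_0)/m\ge P_{\max}\mathcal I(K^+)$ almost surely.

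Finally, $\operatorname{ess\,sup}_{S_0}K_n\ge\Xi_n(S_0)/m-C\epsilon^{\alpha-d}$, and $P=P_{\max}+o(1)$ on $S_0$. So the lower limit in (D.1) is at least $P_{\max}\mathcal I(K^+-K)$, which completes the proof. ∎
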